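\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round,comma]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2.6em,itemsep=1pt}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
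\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Pathwise Uniqueness for Cyclically Catalytic Branching Diffusions\\ with Arbitrarily Weak Mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove strong existence and pathwise uniqueness for cyclically catalytic branching diffusions with no lower bound on the inward drift in terms of the branching rate. Away from the points where a type, its catalyst and its drift vanish together, Lipschitz coefficients suffice. At those points, for smooth drift, the threshold $1/4$ of Xiong and Xu can be replaced by any positive constant. An example shows that some hypothesis is needed there. The proof compares two solutions directly, by an induction on the size of their difference. The same method gives pathwise uniqueness for super-Markov chains with state-dependent branching rates, a problem posed by DeBlassie, and for Swart's diffusion in the ball with any inward drift.
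\end{abstract}

\begin{quote}
\small
\noindent\textbf{MSC 2020}\quad Primary 60H10; secondary 60J60, 60J80.
\par\noindent\textbf{Keywords}\quad Pathwise uniqueness; cyclically catalytic branching; square-root coefficients; super-Markov chain; strong solution.
\end{quote}

\section{Introduction}\label{sec1}

In a catalytic branching system, each population branches at a rate proportional to the local mass of another. \citet{DP98} studied two super-Brownian populations that catalyze each other, and \citet{FX} arranged $K$ populations in a cycle. If the spatial variable is dropped and mutation and immigration are added, the cyclic model becomes
\begin{equation}\label{eq:affine}
\dd X^k_t=\Bigl(\theta_k+\sum_{j=1}^Kq_{kj}X^j_t\Bigr)\dd t+\sqrt{\gamma_kX^k_tX^{k+1}_t}\dd W^k_t,\qquad k=1,\dots,K.
\end{equation}
Here $K\ge2$, indices are taken modulo $K$, $\theta_k\ge0$, $\gamma_k>0$, $q_{kj}\ge0$ for $j\ne k$, and $W$ is a $K$-dimensional Brownian motion. The state-dependent version is
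\begin{equation}\label{eq:main}
\dd X^k_t=b_k(X_t)\dd t+\sqrt{\gamma_k(X_t)X^k_tX^{k+1}_t}\dd W^k_t,\qquad X_0=x_0\in\R^K_+.
\end{equation}

Uniqueness in law for super-Markov chains,
\begin{equation}\label{eq:smc}
\dd X^k_t=b_k(X_t)\dd t+\sqrt{\gamma_k(X_t)X^k_t}\dd W^k_t,
\end{equation}
is due to \citet{ABBP} and \citet{BP}. \citet{DP06} proved it for \eqref{eq:main} when the coefficients are H\"older continuous, $b_k>0$ on $\{x_k=0\}$, and $x_0$ has no two consecutive zeros. \citet{Kliem} extended this to general networks.

Less is known about pathwise uniqueness. \citet{DFX} and \citet{He} obtained it in cases where the boundary is absorbing. \citet{XXa} treated \eqref{eq:affine} for $K=2$ and interior initial states. For general $K$, the best result we know is that of \citet{XXb}. They assume $C^2$ coefficients, an interior initial state, a weighted gradient bound, and a decomposition of the drift which forces
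\begin{equation}\label{eq:gap}
b_k(x)\ge\tfrac14\gamma_k(x)x_{k+1}\qquad\text{on }\{x_k=0\}.
\end{equation}
For \eqref{eq:affine} this means $q_{k,k+1}\ge\gamma_k/4$. A strict form of the same inequality is assumed in the spatial model of \citet{XXc}. It says that $\sqrt{X^k}$ behaves like a Bessel process of dimension at least one. The purpose of this article is to cross that threshold.

\begin{assumption}\label{ass:reg}
The functions $b_k,\gamma_k$ are locally Lipschitz on $\R^K_+$, $0<\gamma_k\le\overline\gamma<\infty$, $|b(x)|\le C(1+|x|)$, and $b_k(x)\ge0$ whenever $x_k=0$.
\end{assumption}

Call an index $k$ \emph{singular at} $z\in\R^K_+$ if $z_k=z_{k+1}=b_k(z)=0$. The second assumption concerns one point $z$, and is void if no index is singular there.

\begin{assumption}[at the point $z$]\label{ass:corner}
There are $c_0>0$ and a neighborhood $\mathcal U$ of $z$ in $\R^K_+$ such that, for each $k$ singular at $z$, the gradient of $b_k$ exists and is Lipschitz on $\mathcal U$, and
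\begin{equation}\label{eq:c0}
b_i(x)\ge c_0x_{i+1}\qquad\text{for }i\in\{k,k+1\},\ x\in\mathcal U,\ x_i=0.
\end{equation}
\end{assumption}

All solutions of \eqref{eq:main} are understood to be $\R^K_+$-valued. Our main result is as follows.

\begin{theorem}[Strong well-posedness]\label{thm:main}
Suppose that Assumption \ref{ass:reg} holds, and that Assumption \ref{ass:corner} holds at every $z\ne0$. Then, for every $x_0\ne0$, pathwise uniqueness holds for \eqref{eq:main}, there is a strong solution, and $\E\sup_{t\le T}|X_t|^2\le C_T(1+|x_0|^2)$. The same is true for $x_0=0$ if $b(0)=0$ or if Assumption \ref{ass:corner} holds at $0$.
\end{theorem}

\begin{corollary}\label{cor:main}
Under Assumption \ref{ass:reg}, there is a pathwise unique strong solution in each of the following cases:
\begin{enumerate}
\item $b\in C^2$ and $b_k\ge c_0x_{k+1}$ on $\{x_k=0\}$ for some $c_0>0$ and all $k$, with any $x_0$;
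\item $b_k>0$ on $\{x_k=0\}$ for all $k$, with any $x_0$;
\item equation \eqref{eq:affine} with $\theta_k+q_{k,k+1}>0$ for all $k$, with any $x_0$;
\item $K=2$ and $x_0\ne0$;
\item equation \eqref{eq:affine} with $K=3$ and $x_0\ne0$.
\end{enumerate}
\end{corollary}

Case (i) contains the theorem of \citet{XXb}, and case (iv) contains that of \citet{XXa}. Case (ii) upgrades the theorem of \citet{DP06} for the cycle to pathwise uniqueness when the coefficients are Lipschitz. Uniqueness in law is a consequence of our proof and is not used in it.

Assumption \ref{ass:corner} cannot simply be deleted. In Appendix \ref{app} we give, for each $p\in(1,2)$, a drift of class $C^{1,p-1}$ that satisfies Assumption \ref{ass:reg} and for which uniqueness in law fails. We have not been able to decide whether \eqref{eq:c0} is needed for smooth drifts. In particular, \eqref{eq:affine} remains open in general when $K\ge4$ and $\theta_k=q_{k,k+1}=0$ for some $k$.

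The method also applies to two related equations. \citet{Deb} asked whether \eqref{eq:smc} is pathwise unique. For $\dd X=-\lambda X\dd t+\sqrt{2(1-|X|^2)}\dd W$ in the unit ball, \citet{Swart} proved pathwise uniqueness when $\lambda\ge1$, and \citet{Deb} when $\lambda>2(\sqrt2-1)$; see also \citet{LP}. The next theorem answers the question for locally Lipschitz $b$ and $\sqrt{\gamma_k}$, and covers every $\lambda\ge0$.

\begin{theorem}\label{thm:other}
Let $W$ be a $d$-dimensional Brownian motion, and let the coefficients $b,g_k,g$ below be locally Lipschitz. Pathwise uniqueness holds for
\begin{enumerate}
\item $\dd X^k=b_k(X)\dd t+\sqrt{X^k}\,g_k(X)\cdot\dd W$ in $\R^K_+$;
\item $\dd X=b(X)\dd t+\sqrt{1-|X|^2}\,g(X)\dd W$ in the closed unit ball, provided $g(x)^\top x\ne0$ when $|x|=1$.
\end{enumerate}
\end{theorem}

The proof has two main ingredients. The first is a variant of the argument of \citet{YW} in which $|y-\wt y|$ is smoothed on the scale $\vartheta(y+\wt y)$. This makes a square-root diffusion Lipschitz in its coefficients, whatever its dimension, and settles all nonsingular indices. For a singular index we must also show that $X^k$ is seldom very small at a fixed time, under the law tilted by the difference of two solutions. This would be easy if the branching clock of $X^k$ were independent of $W^k$, but the cycle destroys that independence. The second ingredient is the observation that stability at resolution $2\eps$ makes the clock nearly independent of $W^k$, and that this is enough to prove stability at resolution $\eps$.

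Several tools are borrowed. Distances between square roots were used for these systems by \citet{XXc}. Lemma \ref{lem:repelled} is a version of their Hellinger estimate, and Lemma \ref{lem:negative} starts from their concave-power bound. The conditionally independent copy in Lemma \ref{lem:predict} is the construction of \citet{YW}. Estimating a law through a conditionally explicit one on a short interval is in the spirit of \citet{FP}.

Section \ref{sec2} localizes the equation. Section \ref{sec3} reduces pathwise uniqueness to a stability condition S. Section \ref{sec4} proves the comparison estimate and verifies S for nonsingular indices. Section \ref{sec5} contains the probabilistic estimates for singular indices, and Section \ref{sec6} uses them to verify S. Section \ref{sec7} completes the proofs.

Constants $C$ may vary between occurrences. They depend on the coefficients and the point of localization, but never on the parameters $\kappa,t_0,\eps,\rho$ introduced below, nor on the initial data of the localized equation.

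\section{The localized equation}\label{sec2}

This section replaces \eqref{eq:main}, near a given point, by an equation with bounded nonnegative coefficients.

A \emph{pair} consists of two solutions $(X,W)$ and $(\wt X,\wt W)$ with the same initial point, defined on one space with a right-continuous filtration $(\F_t)$ for which $W$ and $\wt W$ are each Brownian motions. The pair is \emph{synchronous in $k$} if $W^k=\wt W^k$, and \emph{synchronous} if $W=\wt W$. Under a regular conditional law given $\F_\tau$, where $\tau$ is a finite stopping time, the shifted processes solve the same equations with deterministic initial data. We call this \emph{restarting} at $\tau$.

Fix $z$ with $(z,b(z))\ne(0,0)$ at which Assumption \ref{ass:corner} holds. An index $k$ that is not singular at $z$ is called \emph{facial} if $z_k=0<z_{k+1}$. Otherwise it is called \emph{repelled}; then $z_k>0$, or $z_k=z_{k+1}=0<b_k(z)$.

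Let $\pi$ be the projection onto the box $\Pi=\prod_i[(z_i-r_0)^+,z_i+r_0]$. For $t\le1$, put $p=\pi(\e^{-\Lambda t}x)$ and
\[
a_k(t,x)=\tfrac12\bigl(\e^{\Lambda t}\gamma_k(p)p_{k+1}\bigr)^{1/2},\qquad m_k(t,x)=\e^{\Lambda t}\bigl(b_k(p)+\Lambda p_k\bigr).
\]
For $t>1$ use the values at $t=1$. If $X$ solves \eqref{eq:main} from $z$, then $\e^{\Lambda t}X_t$ solves
\begin{equation}\label{eq:loc}
\dd X^k_t=m_k(t,X_t)\dd t+2a_k(t,X_t)\sqrt{X^k_t}\dd W^k_t
\end{equation}
until time $1$ or the exit of the original process from $\Pi$. We consider \eqref{eq:loc} with arbitrary initial time and state, and always measure time from the initial time. Write
\[
c_k=\sqrt{m_k},\qquad \phi(y)=\frac y{1+y},\qquad \mathsf d(x,x')^2=\sum_i\bigl(\sqrt{x_i}-\sqrt{x_i'}\bigr)^2.
\]

\begin{lemma}[Localized coefficients]\label{lem:coeff}
For $r_0$ small and then $\Lambda$ large, there is $\delta>0$ such that the following hold.
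\begin{enumerate}
\item The functions $a_k,m_k$ are bounded, nonnegative and $\mathsf d$-Lipschitz, uniformly in $t$. So is $c_k$ if $k$ is repelled or singular.
\item If $k$ is repelled, then $m_k\ge\delta\vee4a_k^2$. If $k$ is facial, then $a_k\ge\delta$.
\item If $k$ is singular, there is $n\in\{2,\dots,K\}$ such that, with $\xi^j=\phi(x_{k+j})$ for $0\le j<n$ and $\xi^n=1$,
\[
a_k^2\ge\delta\xi^1,\qquad a_{k+j}^2\le C\xi^{j+1},\qquad m_{k+j}\ge\delta\xi^{j+1}\qquad(0\le j<n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from continuity and the choice of $r_0$ and $\Lambda$. If $z_k=0$ and $\Lambda$ exceeds the Lipschitz constant of $b$ near $\Pi$, then near $\Pi$
\begin{equation}\label{eq:face}
b_k(x)+\Lambda x_k\ge b_k(x-x_ke_k)\ge0.
\end{equation}
Since $x\mapsto p$ is a $\mathsf d$-contraction, this gives (i), except for $c_k$ with $k$ singular. In that case $G(y)=b_k(y_1^2,\dots,y_K^2)+\Lambda y_k^2$ is nonnegative, with Lipschitz gradient, on an open subset of $\R^K$ containing $\sqrt\Pi$. The inequality of \citet{Gl}, $|\nabla G|^2\le CG$ on compact subsets, shows that $\sqrt G$ is Lipschitz on $\sqrt\Pi$.

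For (iii), suppose that $i$ is singular and $b_{i+1}(z)=0$. Then \eqref{eq:c0} at $x=z$ gives $z_{i+2}=0$, so $i+1$ is singular. Not all indices are singular, because $(z,b(z))\ne(0,0)$. Let $k+n-1$ be the first nonsingular index after $k$. Then $z_k=\dots=z_{k+n-1}=0<b_{k+n-1}(z)$, which gives the bounds for $j=n-1$. For $j<n-1$, use \eqref{eq:c0}, \eqref{eq:face} and the fact that $p_{k+j+1}$ is comparable to $\xi^{j+1}$.
\end{proof}

We shall often consider nonnegative processes of the form
\begin{equation}\label{eq:1d}
\dd Y_t=m_t\dd t+2\sqrt{Y_t}\,a_t\cdot\dd B_t,\qquad Y_0=y,
\end{equation}
where $B$ is a Brownian motion and $m,a$ are bounded and progressively measurable. If $m\ge0$, the argument of \citet{YW} shows that \eqref{eq:1d} has a unique adapted solution, which is nondecreasing in $y$.

\begin{lemma}[Displacement]\label{lem:disp}
If $\tau$ is a stopping time with $\int_0^\tau(|a|^2+|m|)\dd t\le h$, then
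\[
\E\sup_{t\le\tau}|\sqrt{Y_t}-\sqrt y|\le C\sqrt h.
\]
\end{lemma}

\begin{proof}
The Burkholder--Davis--Gundy inequality gives $\E\sup|Y-y|\le h+C(h\,\E\sup Y)^{1/2}$. Hence $\E\sup Y\le C(y+h)$ and $\E\sup|Y-y|\le C\sqrt{h(y+h)}$. Now use $|\sqrt Y-\sqrt y|\le\sqrt h+|Y-y|/\sqrt{y+h}$.
\end{proof}

\section{Reduction to a stability condition}\label{sec3}

In this section we state the stability condition and show that it prevents two solutions from separating. For a synchronous pair, let $\zeta=\inf\{t:X_t\ne\wt X_t\}$.

\begin{lemma}\label{lem:sep}
Consider a time-homogeneous equation whose solutions from $x_0$ remain in a set $E$. If $\Pp(\zeta=0)<1$ for every synchronous pair started in $E$, then pathwise uniqueness holds from $x_0$.
\end{lemma}

\begin{proof}
On $\{\zeta<\infty\}$ we have $X_\zeta=\wt X_\zeta\in E$. Restarting at $\zeta$ gives a synchronous pair whose separation time is zero almost surely. Hence $\Pp(\zeta<\infty)=0$.
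\end{proof}

Let $0<\kappa\le1/(4K)$ and $0<t_0\le\kappa^4$. For a pair of solutions of \eqref{eq:loc} and $\eps>0$, define
\[
N^k_t=\Bigl(\int_0^t\bigl(\sqrt{X^k_s}-\sqrt{\wt X^k_s}\bigr)^2\dd s\Bigr)^{1/2},\quad N_t=\Bigl(\sum_k(N^k_t)^2\Bigr)^{1/2},\quad \sigma=t_0\wedge\inf\{t:N_t\ge\eps\}.
\]

\medskip\noindent\textbf{Condition $\mathrm S_k(\eps)$.} For every pair of solutions of \eqref{eq:loc} that is synchronous in $k$, with any initial time and state,
\[
\Pp(N^k_\sigma>\kappa\eps)\le\kappa.
\]

It is important that the other Brownian motions of the pair are allowed to differ.

\begin{proposition}\label{prop:S}
If $\kappa$ is small enough, and $t_0$ is small enough in terms of $\kappa$, then:
\begin{enumerate}
\item $\mathrm S_k(\eps)$ holds for every nonsingular $k$ and every $\eps>0$;
\item $\mathrm S_k(\eps)$ holds for every $k$ and every $\eps\ge\kappa/2$;
\item $\mathrm S_k(\eps)$ holds for singular $k$ and $\eps<\kappa/2$, provided that $\mathrm S_j(\eps')$ holds for all $j$ and all $\eps'\ge2\eps$.
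\end{enumerate}
\end{proposition}

Part (ii) is immediate, since Lemma \ref{lem:disp} gives $\E N^k_{t_0}\le Ct_0$. Parts (i) and (iii) are proved in Sections \ref{sec4} and \ref{sec6}.

\begin{theorem}[No immediate separation]\label{thm:local}
Every synchronous pair of solutions of \eqref{eq:main} started at $z$ satisfies $\Pp(\zeta=0)\le1/4$.
\end{theorem}

\begin{proof}
Fix $\kappa,t_0$ as in Proposition \ref{prop:S}. By induction over the ranges $\eps\ge2^{-i}\kappa$, the condition $\mathrm S_k(\eps)$ holds for all $k$ and $\eps$.

Let $\tau>0$ be the minimum of $t_0$ and the exit times of $X,\wt X$ from $\Pi$. Up to time $\tau$, $(\e^{\Lambda t}X_t,\e^{\Lambda t}\wt X_t)$ is a synchronous pair for \eqref{eq:loc}. On an extension of the probability space, continue it by a weak solution of the doubled system, whose coefficients are continuous and of linear growth \citep[Chapters 6 and 12]{SV}.

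On $\{\zeta=0\}$ we have $N_t>0$ for all $t>0$. Thus, for all small $\eps$, we have $\sigma<\tau$ and $N_\sigma=\eps$, so $N^k_\sigma>\kappa\eps$ for some $k$. Fatou's lemma gives $\Pp(\zeta=0)\le K\kappa$.
\end{proof}

\section{The comparison estimate}\label{sec4}

This section proves the basic one-dimensional estimate and deduces Proposition \ref{prop:S}(i). Let $Y$ and $\wt Y$ solve \eqref{eq:1d} with the same $y$ and $B$, and with coefficients $(m,a)$ and $(\wt m,\wt a)$. Put $\Delta=Y-\wt Y$.

\begin{lemma}[Comparison estimate]\label{lem:phi}
For every $\vartheta>0$ and every bounded stopping time $\tau$,
\begin{equation}\label{eq:phi}
\E|\Delta_\tau|\le2\vartheta y+C\,\E\int_0^\tau\Bigl[|m-\wt m|+\vartheta\bigl(|m|+|\wt m|+|a|^2+|\wt a|^2\bigr)+\frac{|a-\wt a|^2}\vartheta\Bigr]\dd t,
\end{equation}
where $C$ is an absolute constant. Consequently, $s\,\Pp(\sup_{t\le\tau}|\Delta_t|\ge s)$ obeys the same bound for every $s>0$. If $m=c^2$ and $\wt m=\wt c^{\,2}$, then $|m-\wt m|$ may be replaced by $(c-\wt c)^2/\vartheta$.
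\end{lemma}

\begin{proof}
For $\iota>0$ let $S=Y+\wt Y+\iota$ and $\Phi=(\Delta^2+\vartheta^2S^2)^{1/2}$. The diffusion coefficients of $\Delta$ and $S$ are $\Sigma_\mp=2(\sqrt Ya\mp\sqrt{\wt Y}\wt a)$. By It\^o's formula, the drift of $\Phi$ is at most
\[
|m-\wt m|+\vartheta|m+\wt m|+\frac{\vartheta^2|S\Sigma_--\Delta\Sigma_+|^2}{2\Phi^3}.
\]
We have
\[
|\Sigma_-|^2\le8|a|^2\bigl(\sqrt Y-\sqrt{\wt Y}\bigr)^2+8S|a-\wt a|^2,\qquad|\Sigma_+|^2\le8S(|a|^2+|\wt a|^2).
\]
Since $|\Delta|\le\Phi$ and $\vartheta S\le\Phi$, the last term of the drift is at most
\[
8|a|^2\chi_\iota+\frac8\vartheta|a-\wt a|^2+8\vartheta(|a|^2+|\wt a|^2),\qquad\chi_\iota=\frac{\vartheta^2S^2(\sqrt Y-\sqrt{\wt Y})^2}{\Phi^3}.
\]
Now $\chi_\iota\le1$, because $(\sqrt Y-\sqrt{\wt Y})^2\le|\Delta|$. Also $\chi_\iota=0$ if $Y+\wt Y=0$, and $\chi_\iota\le\vartheta S/(Y+\wt Y)$ otherwise. Hence $\limsup_{\iota\downarrow0}\chi_\iota\le\vartheta$. Taking expectations and letting $\iota\downarrow0$ proves \eqref{eq:phi}.

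For the maximal bound, stop when $|\Delta|$ reaches $s$. The final assertion follows from $|c^2-\wt c^{\,2}|\le\vartheta(c^2+\wt c^{\,2})+(c-\wt c)^2/\vartheta$.
\end{proof}

\begin{lemma}[Square-root estimate]\label{lem:facial}
Let $\tau\le t\le1$ be a stopping time. Suppose that $m,\wt m,a,\wt a$ are bounded by $L$ before $\tau$, and that $\int_0^\tau(|a-\wt a|^2+|m-\wt m|^2)\dd s\le L\eps^2$. Suppose also that either $y\ge\sqrt t$, or $|a|\ge\delta$ before $\tau$. Then
\[
\eps^{-1}\bigl\|\sqrt Y-\sqrt{\wt Y}\bigr\|_{L^2(0,\tau)}\longrightarrow0\quad\text{in probability as }t\downarrow0,
\]
uniformly over all data with given $L$ and $\delta$.
\end{lemma}

\begin{proof}
Write $Z=O_\Pp(s)$ if $Z/s$ is tight, uniformly over the data. Lemma \ref{lem:phi} with $\vartheta=\eps/\sqrt{y+t}$ gives $\sup_{[0,\tau]}|\Delta|=O_\Pp(\eps\sqrt{y+t})$.

Let $y\ge\sqrt t$. By Lemma \ref{lem:disp}, $Y\ge y/4$ on $[0,\tau]$ outside an event of probability $Ct^{1/4}$. In that case the norm is at most $2\sqrt{t/y}\,\sup|\Delta|=O_\Pp(\eps\sqrt t)$.

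Let $y<\sqrt t$. The drift of $\Delta$ contributes at most $C\eps\sqrt t$, so the supremum of its martingale part is $O_\Pp(\eps t^{1/4})$. By time change, $\|\Sigma_-\|_{L^2(0,\tau)}=O_\Pp(\eps t^{1/4})$ as well. Finally,
\[
\delta\bigl|\sqrt Y-\sqrt{\wt Y}\bigr|\le\tfrac12|\Sigma_-|+\sqrt{\wt Y}\,|a-\wt a|,
\]
and $\sup\sqrt{\wt Y}=O_\Pp(t^{1/4})$ by Lemma \ref{lem:disp}.
\end{proof}

\begin{lemma}[Strong repulsion]\label{lem:repelled}
Suppose that $B$ is scalar, $m=c^2\ge\delta\vee4a^2$ and $\wt m=\wt c^{\,2}\ge\delta\vee4\wt a^2$. Then, for every bounded stopping time $\tau$,
\[
\E\bigl(\sqrt{Y_\tau}-\sqrt{\wt Y_\tau}\bigr)^2\le2\,\E\int_0^\tau\bigl[(a-\wt a)^2+(c-\wt c)^2\bigr]\dd t.
\]
\end{lemma}

\begin{proof}
The process $Y$ cannot vanish on an interval. It cannot reach zero from a positive value, since $\log Y$ has nonnegative drift. So $R=\sqrt Y$ and $\wt R=\sqrt{\wt Y}$ are positive for $t>0$, and $\dd R=(c^2-a^2)(2R)^{-1}\dd t+a\dd B$. The drift of $(R-\wt R)^2$ equals
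\[
(c-\wt c)^2+\frac{(a\wt R-\wt aR)^2-(c\wt R-\wt cR)^2}{R\wt R}.
\]
By symmetry let $R\le\wt R$. The numerator is at most
\[
(2a^2-\tfrac12c^2)(\wt R-R)^2+R^2\bigl[2(a-\wt a)^2+(c-\wt c)^2\bigr],
\]
and the first term is nonpositive. Integrate from $s$ and let $s\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:S}(i)]
We have $N_\sigma\le\eps$. By Lemma \ref{lem:coeff}, the differences of the coefficients therefore have $L^2(0,\sigma)$-norm at most $C\eps$. For facial $k$ apply Lemma \ref{lem:facial}. For repelled $k$, Lemma \ref{lem:repelled} gives $\E(N^k_\sigma)^2\le Ct_0\eps^2$.
\end{proof}

\section{Some probabilistic estimates}\label{sec5}

Throughout this section, $k$ is singular, $0<\rho\le1$, and we assume that
\begin{equation}\label{eq:IH}
\mathrm S_j(\eps')\text{ holds for all $j$ and all }\eps'\ge\kappa\rho.
\end{equation}
The goal is the fixed-time bound in Proposition \ref{prop:density}.

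\subsection{The chain of catalysts}

Let $(X,W)$ solve \eqref{eq:loc}. Write $B=W^k$, $a=a_k(t,X_t)$ and $c=c_k(t,X_t)$, and define the \emph{clock} $A_t=\int_0^ta^2\dd s$. Evaluate the functions $\xi^j$ of Lemma \ref{lem:coeff} along $X$. That lemma gives $\alpha\in(0,1]$ with $c^2\ge2\alpha a^2$. It\^o's formula gives
\begin{equation}\label{eq:xi}
\dd\xi^j=\bigl(m_{k+j}+O(\xi^j)\bigr)\dd t+\dd M^j,\qquad\dd\langle M^j\rangle\le C\xi^j\xi^{j+1}\dd t\qquad(0\le j<n),
\end{equation}
where $M^j$ is an integral against $W^{k+j}$. For $j\ge1$ this Brownian motion is not $B$.

\begin{lemma}[Negative moments]\label{lem:negative}
There is $\eta\in(0,\frac\alpha4\wedge\frac1{2n}]$, depending only on the coefficients, such that $\E\int_0^1(X^k_t)^{-2\eta}\dd t\le C$.
\end{lemma}

\begin{proof}
For small $g>0$ and $0<\iota\le1$, the drift of the bounded process $(\xi^j+\iota)^{1-g}$ is at least $\frac\delta4\xi^{j+1}(\xi^j+\iota)^{-g}-C$. Hence $\E\int_0^1\xi^{j+1}(\xi^j+\iota)^{-g}\dd t\le C$. If $\E\int_0^1(\xi^{j+1})^{-p}\dd t\le C$ for some $p\le1$, then Cauchy--Schwarz and monotone convergence give $\E\int_0^1(\xi^j)^{-gp/2}\dd t\le C$. Start from $\xi^n=1$, and finally use $X^k\ge\xi^0$.
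\end{proof}

Set $\beta=1+\eta$. For $0<u\le1$ define
\[
F_t(u)=\sum_{j=1}^nu^j\xi^j_t.
\]
This is the mass that type $k$ can expect to receive through the chain during a time $u$. We have $u^n\le F(u)\le nu$ and $a^2\le CF(u)/u$. By \eqref{eq:xi},
\begin{equation}\label{eq:F}
\dd F(u)=\Bigl(\sum_{j=1}^{n-1}u^jm_{k+j}+O(F(u))\Bigr)\dd t+\dd M,\qquad\dd\langle M\rangle\le\frac{CF(u)^2}u\dd t.
\end{equation}

\subsection{The tilted measure}

Let $Y\ge Y'$ be the solutions of
\begin{equation}\label{eq:hom}
\dd Y=c^2\dd t+2a\sqrt Y\dd B
\end{equation}
started from $y>y'\ge0$. Their difference $D=Y-Y'$ is a nonnegative square-integrable martingale, with
\[
\dd D=D\psi\dd B,\qquad\psi=\frac{2a}{\sqrt Y+\sqrt{Y'}}\quad\text{on }\{D>0\}.
\]
Define $\Q=(D_1/D_0)\Pp$. Under $\Q$ we have $Y\ge D>0$ on $[0,1]$. Girsanov's theorem gives
\begin{equation}\label{eq:Q}
\dd Y=\nu\dd t+2a\sqrt Y\dd B^\Q,\qquad2(1+\alpha)a^2\le c^2+2a^2\le\nu\le c^2+4a^2,
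\end{equation}
where $B^\Q=B-\int\psi\dd t$. In particular, $Y^{-\alpha}$ is a $\Q$-supermartingale. The other Brownian motions are unaffected, so \eqref{eq:xi} for $j\ge1$ and \eqref{eq:F} remain valid under $\Q$. Put
\[
H_t(u)=Y_t+\rho^2+F_t(u).
\]

\begin{lemma}\label{lem:slow}
For $p\ge1$ and $0\le t\le u\le1$, $u>0$,
\[
\E_\Q H_t(u)^{-p}\le C_pH_0(u)^{-p},\qquad\E_\Q A_u^{-p}\le C_pF_0(u)^{-p}.
\]
\end{lemma}

\begin{proof}
The drift of $H=H(u)$ is at least $-CH$, and $\dd\langle H\rangle\le Cu^{-1}H^2\dd t$. Thus $\e^{-C_pt/u}H_t^{-p}$ is a supermartingale, which proves the first bound.

For the second, let $l_j(t)=\iota^{j(2n-j)}(u-t)^j$ for $0\le j\le n$, with $\iota\in(0,1)$ small. Then $l_0=1$, and
\[
l_j\le\iota l_{j-1},\qquad|l_j'|\le n\iota l_{j-1},\qquad l_j^2=\iota^2l_{j-1}l_{j+1}.
\]
Define $G_t=\int_0^t\xi^1\dd s+\sum_{j=1}^nl_j\xi^j$ and $\Upsilon=\sum_{j=1}^nl_{j-1}\xi^j$. We may assume $\delta\le1$. By \eqref{eq:xi}, the drift of $G$ is at least $(\delta-C\iota)\Upsilon$, while
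\[
\frac{\dd\langle G\rangle}{\dd t}\le C\iota^2\sum_{j=1}^{n-1}(l_{j-1}\xi^j)(l_{j+1}\xi^{j+1})\le C\iota^2G\Upsilon.
\]
For $\iota$ small in terms of $p$, the process $G^{-p}$ is therefore a supermartingale on $[0,u)$. Apply Fatou's lemma, using $G_0\ge\iota^{n^2}F_0(u)$ and $\delta G_u\le A_u$.
\end{proof}

\subsection{Prediction of the clock}

Let $W^\circ=(W^j)_{j\ne k}$. The next lemma is the only place where \eqref{eq:IH} is used directly.

\begin{lemma}[Prediction]\label{lem:predict}
Let $h\ge\rho^2$, $M\ge1$ and $v\le t_0$, and put $\Omega_0=\{\int_0^v(a^2+c^2)\dd t\le Mh\}$. There is a random variable $\wh A\ge0$, measurable with respect to $W^\circ$, such that
\[
\Pp\bigl(\Omega_0,\ |A_v-\wh A|>C\sqrt M\kappa h\bigr)\le CM^{1/4}\kappa^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $(\wt X,\wt B)$ be a conditionally independent copy of $(X,B)$ given $W^\circ$. Given $W^\circ$, the law of $(X,B)$ on $[0,t]$ depends only on $W^\circ|_{[0,t]}$, and the later increments of $B$ are an independent Brownian motion. Hence $(W^\circ,B,\wt B)$ is a Brownian motion in the joint filtration. Thus $X,\wt X$ form a pair which is synchronous in every $j\ne k$.

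Take $\eps'=\kappa\sqrt h\ge\kappa\rho$. By Lemma \ref{lem:disp} and $t_0\le\kappa^4$,
\[
\Pp\bigl(\Omega_0\cap\wt\Omega_0,\ N^k_v>\eps'/2\bigr)\le C\sqrt{t_0Mh}/\eps'\le C\sqrt M\kappa.
\]
Let $\sigma$ be defined with $\eps'$. By \eqref{eq:IH}, $N^j_\sigma\le\kappa\eps'$ for all $j\ne k$ outside an event of probability $K\kappa$. On the remaining part of $\Omega_0\cap\wt\Omega_0$ we have $N_{\sigma\wedge v}\le\frac34\eps'$. This forces $\sigma\ge v$ and $N_v<\eps'$, whence
\[
|A_v-\wt A_v|\le\|a+\wt a\|_{L^2(0,v)}\|a-\wt a\|_{L^2(0,v)}\le C\sqrt M\kappa h=:w.
\]

Let $\mu$ be the conditional law of $A_v$ given $W^\circ$, restricted to $\Omega_0$, and let $q=(\mu\otimes\mu)(|s-s'|>w)$. We have shown that $\E q\le C\sqrt M\kappa$. Let $\wh A$ be the least median of the finite measure $\mu$, with $\wh A=0$ if $\mu=0$. Then
\[
\mu(|s-\wh A|>w)^2\le\mu(|s-\wh A|>w)\,\mu(\R)\le2q.
\]
Take square roots and expectations.
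\end{proof}

\subsection{A small-ball estimate}

Below, $\omega(r,\kappa)$ denotes a quantity that depends only on $r,\kappa$ and the coefficients, and tends to zero as $\kappa\downarrow0$ with $r$ fixed.

\begin{lemma}[Small-ball estimate]\label{lem:ball}
Let $0<u\le t_0$, $v\in[u/2,u]$ and $0<r\le1/2$. Then
\[
\Q\bigl(Y_v+\rho^2\le rH_0(u)\bigr)\le Cr^{1+\alpha/2}+\omega(r,\kappa).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. Initial values that are not too small.} We claim that, for any $h\ge\rho^2$, $v\le t_0$, $\ell>0$ and $y\ge r^2h$,
\begin{equation}\label{eq:step1}
\Q\bigl(Y_v\le rh,\ y+A_v\ge\ell h\bigr)\le C(r/\ell)^{1+\alpha}+2r^2+\omega(r,\kappa).
\end{equation}
Take $\Omega_0$ and $\wh A$ from Lemma \ref{lem:predict}, with $M=r^{-4/\alpha}$. Let $\G_t=\F_t\vee\sigma(W^\circ)$. Since $B$ is a $(\G_t)$-Brownian motion, $D$ is a $(\G_t)$-martingale, and \eqref{eq:Q} holds in this filtration too. We split the event in \eqref{eq:step1} into three parts.

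First consider $\Omega_0^c$. Let $\tau'=v\wedge\inf\{t:Y_t\ge\sqrt Mh\}$. By \eqref{eq:Q}, $\E_\Q\int_0^{\tau'}(a^2+c^2)\dd t\le\sqrt Mh$. Hence $\Q(\Omega_0^c,\tau'=v)\le M^{-1/2}\le r^2$. The supermartingale $Y^{-\alpha}$ gives $\Q(\tau'<v,Y_v\le h)\le M^{-\alpha/2}=r^2$.

Next consider $\Omega_1=\Omega_0\cap\{|A_v-\wh A|>rh\}\in\G_v$. Let $\tau=v\wedge\inf\{t:\int_0^t(a^2+c^2)\dd s>Mh\}$, so that $\tau=v$ on $\Omega_0$. The $\Q$-drift of $\log Y$ is at least $2\alpha a^2/Y\ge\alpha\psi^2/2$. Moreover, $Y$ has mean at most $y+4Mh$ at any stopping time before $\tau$. Localization and Jensen's inequality yield
\[
\E_\Q\int_0^\tau\psi^2\dd t\le\frac2\alpha\log\bigl(1+4Mr^{-2}\bigr).
\]
Since $\log(D_\tau/D_0)=\int_0^\tau\psi\dd B^\Q+\frac12\int_0^\tau\psi^2\dd t$, we obtain $\E_\Q|\log(D_\tau/D_0)|\le C_r$. When $\kappa$ is small in terms of $r$, Lemma \ref{lem:predict} gives $\Pp(\Omega_1)\le C_r\kappa^{1/2}$. Therefore
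\[
\Q(\Omega_1)\le\kappa^{-1/4}\Pp(\Omega_1)+\Q\bigl(D_\tau>\kappa^{-1/4}D_0\bigr)\le\omega(r,\kappa).
\]

Finally consider $\{|A_v-\wh A|\le rh\}$. Put
\[
\Theta_t=\wh A+2rh-A_t,\qquad\Gamma_t=\Theta_t^{-1-\alpha}\exp\bigl(-Y_t/(2\Theta_t)\bigr),
\]
and stop these processes when $A$ first exceeds $\wh A+rh$. The drift of $\Gamma$ is $-\Gamma(\nu-2(1+\alpha)a^2)/(2\Theta)\le0$. So $\Gamma$ is a $(\G_t)$-supermartingale under $\Q$, with $\Gamma_0\le C(y+\Theta_0)^{-1-\alpha}$. On the part of the event that remains, we have $\Gamma_v\ge\e^{-1/2}(3rh)^{-1-\alpha}$ and $y+\Theta_0\ge\ell h$. The last condition is $\G_0$-measurable. Hence this part has probability at most $C(r/\ell)^{1+\alpha}$, and \eqref{eq:step1} follows.

\step{Step 2. General initial values.} Let $h=H_0(u)$ and $\ell=r^{\alpha/4}$. The event in the lemma is empty unless $\rho^2\le h/2$. In that case $y+F_0(v)\ge2^{-n-1}h$. Lemma \ref{lem:slow} with $p=8/\alpha$ then gives
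\[
\Q(y+A_v<2\ell h)\le Cr^2.
\]
Let $\varsigma=v\wedge\inf\{t:Y_t\ge r^2h\}$. By \eqref{eq:Q}, $\E_\Q A_\varsigma\le r^2h$, so $\Q(A_\varsigma>\ell h)\le r^2/\ell$.

Outside these two events, $Y$ must reach the level $r^2h$ by time $v$, since otherwise $y+A_v<r^2h+\ell h<2\ell h$. Thus $Y_\varsigma\ge y\vee r^2h$ and $Y_\varsigma+A_v-A_\varsigma\ge\ell h$. Restart at $\varsigma$, noting that the conditional law under $\Q$ is the tilt of the conditional law under $\Pp$. By \eqref{eq:step1},
\[
\Q(Y_v\le rh)\le Cr^{(1-\alpha/4)(1+\alpha)}+Cr^{2-\alpha/4}+\omega(r,\kappa).
\]
Both exponents are at least $1+\alpha/2$.
\end{proof}

\subsection{Iteration over scales}

\begin{proposition}[Fixed-time bound]\label{prop:density}
There is $\kappa_0>0$, depending only on the coefficients, such that for $\kappa\le\kappa_0$ and $0<u\le t_0$,
\[
\E\frac{D_u}{Y_u+\rho^2}\le CD_0\bigl(H_0(u)^{-\beta}+H_0(u)^{-1}\bigr).
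\]
\end{proposition}

\begin{proof}
Let $0<\lambda\le1/2$ and $Z=H_0(u)/H_{(1-\lambda)u}(\lambda u)$. Since $H(\lambda u)\ge\lambda^nH(u)$, Lemma \ref{lem:slow} gives $\E_\Q Z^2\le C\lambda^{-2n}$. Since $H(\lambda u)\ge Y+\rho^2$, Lemma \ref{lem:ball} bounds $\Q(Z\ge2^i)$. For every $i_0\ge1$ we get
\[
\E_\Q Z^\beta\le2^\beta+\sum_{i=1}^{i_0}2^{(i+1)\beta}\bigl(C2^{-i(1+\alpha/2)}+\omega(2^{-i},\kappa)\bigr)+C\lambda^{-2n}2^{-i_0(2-\beta)}.
\]
Recall that $\beta\le1+\alpha/4$. Choose $i_0$ large and then $\kappa$ small, in terms of $\lambda$. This yields
\begin{equation}\label{eq:onestep}
\E_\Q H_{(1-\lambda)u}(\lambda u)^{-\beta}\le C_0H_0(u)^{-\beta},
\end{equation}
where $C_0$ \emph{does not depend on} $\lambda$. Now fix $\lambda$ with $C_0\lambda^\eta\le1/2$. This determines $\kappa_0$.

Let $u_i=\lambda^iu$. Restart at the times $u-u_i$ and apply \eqref{eq:onestep} repeatedly, followed by Lemma \ref{lem:slow}. We obtain
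\[
\E_\Q H_u(u_i)^{-\beta}\le CC_0^iH_0(u)^{-\beta},\qquad i\ge0.
\]
Put $S=Y_u+\rho^2$, so that $H_u(u_i)\le S+nu_i$. Considering the cases $S>u$ and $u_{i+1}<S\le u_i$, we see that
\[
\frac1S\le\frac C{H_u(u)}+C\sum_{i\ge0}\lambda^{i\eta}H_u(u_i)^{-\beta}.
\]
Take $\Q$-expectations, and use Lemma \ref{lem:slow} and $\E[D_u/S]=D_0\E_\Q[1/S]$.
\end{proof}

\section{Verification of condition S for singular indices}\label{sec6}

We now prove Proposition \ref{prop:S}(iii). Let $\kappa\le\kappa_0$, $\eps<\kappa/2$ and $\rho=2\eps/\kappa$. Then \eqref{eq:IH} is exactly the hypothesis of (iii). Consider a pair that is synchronous in $k$.

If $X^k_0>1$, Lemma \ref{lem:facial} gives the required bound for small $t_0$. So assume $X^k_0\le1$. By Lemma \ref{lem:disp}, $\wt X^k$ reaches $2$ before $t_0$ with probability at most $C\sqrt{t_0}$. At this cost we may stop $\sigma$ at that hitting time, and we keep the name $\sigma$.

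The processes $a,c,F$ are formed from $X$ as in Section \ref{sec5}, and $\wt a,\wt c$ are the coefficients of $\wt X^k$. By Lemma \ref{lem:coeff},
\begin{equation}\label{eq:f}
\int_0^\sigma f^2\dd t\le C\eps^2\le C\rho^2,\qquad\text{where }f^2=(a-\wt a)^2+(c-\wt c)^2.
\end{equation}

\subsection{An adapted partition}

For $t\le\sigma$ define
\[
S_t=\wt X^k_t+\rho^2,\qquad\wt H_t(u)=S_t+F_t(u),\qquad V_t=\int_0^{t_0}\wt H_t(u)^{-\beta}\dd u.
\]
Since $\wt H(u)\ge S\vee u^n$ and $n\eta\le1/2$,
\begin{equation}\label{eq:SV}
SV\le\int_0^{t_0}\wt H(u)^{-\eta}\dd u\le2\sqrt{t_0}.
\end{equation}
Put
\[
\mu(u)=\wt c^{\,2}+\sum_{j=1}^{n-1}u^jm_{k+j},\qquad q(u)=\frac{F(u)}u+f^2,\qquad J=\int_0^{t_0}\bigl(\mu(u)+q(u)\bigr)\wt H(u)^{-\beta}\dd u.
\]
For every $u$ we have $a^2+\wt a^2\le Cq(u)$ and $c^2+\wt c^{\,2}\le C(\mu(u)+q(u))$. Hence
\begin{equation}\label{eq:VJ}
V(a^2+\wt a^2+c^2+\wt c^{\,2})\le CJ.
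\end{equation}
By \eqref{eq:F}, the process $\wt H(u)$ has drift $\mu(u)+O(q(u))$, and $\dd\langle\wt H(u)\rangle\le C\wt H(u)q(u)\dd t$.

Let $\tau_0=0$, write $S_i=S_{\tau_i}$ and $V_i=V_{\tau_i}$, and set
\[
\tau_{i+1}=\sigma\wedge(\tau_i+S_iV_i)\wedge\inf\bigl\{t>\tau_i:|\log(S_t/S_i)|+|\log(V_t/V_i)|\ge1\bigr\}.
\]
As $S$ and $V$ are continuous and positive, $\tau_i=\sigma$ for large $i$. Sums over $i$ below are restricted to $\tau_i<\sigma$, and $I_i=[\tau_i,\tau_{i+1}]$.

\begin{lemma}[Size of the partition]\label{lem:partition}
We have $\E\int_0^\sigma J\dd t+\E\sum_iS_iV_i\le C\sqrt{t_0}$.
\end{lemma}

\begin{proof}
Since $F(u)/u\le\partial_u\wt H(u)$, and by \eqref{eq:SV},
\[
\int_0^{t_0}q(u)\wt H(u)^{-\beta}\dd u\le\eta^{-1}S^{-\eta}+2\sqrt{t_0}\,\rho^{-2}f^2.
\]
By Lemma \ref{lem:negative} for $\wt X$, Cauchy--Schwarz and \eqref{eq:f}, the expected integral of the right side over $[0,\sigma]$ is at most $C\sqrt{t_0}$. Next, the drift of $\wt H(u)^{-\eta}$ is at most $(-\eta\mu(u)+Cq(u))\wt H(u)^{-\beta}$. Integrate this in $t$ and $u$, and bound the initial value by \eqref{eq:SV}. This controls the part of $J$ containing $\mu$, and proves the first estimate.

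By the stochastic Fubini theorem, $V$ is an It\^o process. Since $\wt H\ge S$, its drift is at most $CJ/S$ in absolute value. By Minkowski's inequality and Cauchy--Schwarz,
\[
\frac{\dd\langle V\rangle}{\dd t}\le C\Bigl(\int_0^{t_0}\wt H^{-\beta-1/2}q^{1/2}\dd u\Bigr)^2\le\frac{CVJ}S.
\]
Together with \eqref{eq:VJ}, this shows that the absolute drifts and the quadratic variation rates of $\log S$ and $\log V$ are all at most $CJ/(SV)$.

Let $E_i$ be the event that $\tau_{i+1}$ is given by the third term in its definition. On $I_i$ we have $SV\ge S_iV_i/\e$. So the inequalities of Markov and Doob give
\[
S_iV_i\,\Pp(E_i\mid\F_{\tau_i})\le C\,\E\Bigl[\int_{I_i}J\dd t\Bigm|\F_{\tau_i}\Bigr].
\]
These steps therefore contribute at most $C\sqrt{t_0}$ to $\E\sum_iS_iV_i$. The steps of length exactly $S_iV_i$ contribute at most $t_0$. The last step contributes at most $2\sqrt{t_0}$, by \eqref{eq:SV}.
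\end{proof}

\subsection{Interpolation between the two solutions}

Let $Y^i$ be equal to $\wt X^k$ on $[0,\tau_i]$ and solve \eqref{eq:hom} afterwards. Then $Y^0=X^k$, and $Y^i=\wt X^k$ on $[0,\sigma]$ for large $i$. Put $D^i=|Y^{i+1}-Y^i|$. This process vanishes up to $\tau_i$. After $\tau_{i+1}$ it is a martingale, being the difference of two ordered solutions of \eqref{eq:hom}.

On $I_i$ apply Lemma \ref{lem:phi}, conditionally on $\F_{\tau_i}$, with $\vartheta=t_0^{-1/4}\eps\sqrt{V_i}$. By \eqref{eq:VJ}, every bounded stopping time $\tau$ satisfies
\begin{equation}\label{eq:Ri}
\sqrt{V_i}\,\E[D^i_\tau\mid\F_{\tau_i}]\le R_i:=C\,\E\Bigl[\frac\eps{t_0^{1/4}}\Bigl(S_iV_i+\int_{I_i}J\dd t\Bigr)+\frac{t_0^{1/4}}\eps\int_{I_i}f^2\dd t\Bigm|\F_{\tau_i}\Bigr].
\end{equation}
Lemma \ref{lem:partition} and \eqref{eq:f} give
\begin{equation}\label{eq:sumR}
\E\sum_iR_i\le Ct_0^{1/4}\eps.
\end{equation}

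Define
\[
\mathcal A_t=\sum_iV_i^{1/2}D^i_t,\qquad\mathcal B_t=\sum_i\frac{V_i^{-1/2}D^i_t}{(Y^i_t\vee Y^{i+1}_t)+\rho^2}.
\]
For $t\le\sigma$, telescoping and Cauchy--Schwarz yield
\[
\bigl|\sqrt{X^k_t}-\sqrt{\wt X^k_t}\bigr|\le\rho+\sum_i\Bigl|\sqrt{Y^{i+1}_t+\rho^2}-\sqrt{Y^i_t+\rho^2}\Bigr|\le\rho+\sqrt{\mathcal A_t\mathcal B_t}.
\]
Consequently,
\begin{equation}\label{eq:NAB}
N^k_\sigma\le\rho\sqrt{t_0}+\Bigl(\sup_{t\le t_0}\mathcal A_t\int_0^{t_0}\mathcal B_t\dd t\Bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:AB}
For every $s>0$,
\[
s\,\Pp\Bigl(\sup_{t\le t_0}\mathcal A_t\ge s\Bigr)+\E\int_0^{t_0}\mathcal B_t\dd t\le Ct_0^{1/4}\eps.
\]
\end{lemma}

\begin{proof}
For the first term, apply \eqref{eq:Ri} and \eqref{eq:sumR} at the time when $\mathcal A$ reaches $s$.

For the second, consider the $i$th summand of $\mathcal B$. On $I_i$ its denominator is at least $S_i/\e$, and $|I_i|\le S_iV_i$. By \eqref{eq:Ri}, its integral over $I_i$ has conditional mean at most $\e R_i$ given $\F_{\tau_i}$.

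At time $\tau_{i+1}$, restart and apply Proposition \ref{prop:density}. The larger initial value is at least $\wt X^k_{\tau_{i+1}}$, and $\wt H\le3+n$. Hence
\[
\E\Bigl[\int_{\tau_{i+1}}^{t_0}\frac{D^i_t\dd t}{(Y^i_t\vee Y^{i+1}_t)+\rho^2}\Bigm|\F_{\tau_{i+1}}\Bigr]\le CD^i_{\tau_{i+1}}V_{\tau_{i+1}}\le CV_iD^i_{\tau_{i+1}}.
\]
After multiplication by $V_i^{-1/2}$, this has conditional mean at most $CR_i$ given $\F_{\tau_i}$. Sum over $i$ and use \eqref{eq:sumR}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:S}(iii)]
If $t_0\le\kappa^4/16$, then $\rho\sqrt{t_0}\le\kappa\eps/2$. By \eqref{eq:NAB} and Lemma \ref{lem:AB}, and allowing for the additional stopping of $\sigma$,
\[
\Pp(N^k_\sigma>\kappa\eps)\le C\sqrt{t_0}+Ct_0^{1/4}/\kappa.
\]
This is at most $\kappa$ when $t_0$ is small in terms of $\kappa$. The choice of $t_0$ does not depend on $\eps$.
\end{proof}

\section{Completion of the proofs}\label{sec7}

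\begin{proof}[Proof of Theorem \ref{thm:main}]
Extend the coefficients to $\R^K$ by evaluating them at $x^+$. They are continuous and of linear growth, so a global weak solution exists and the moment bound holds. This solution stays in $\R^K_+$, because on $\{x_k<0\}$ the $k$th noise coefficient vanishes and the $k$th drift is nonnegative.

The total mass $\Sigma=\sum_kX^k$ has drift at least $-C\Sigma$, and $\dd\langle\Sigma\rangle\le C\Sigma^2\dd t$. Applying It\^o's formula to $\log\Sigma$ shows that the origin is not reached from $x_0\ne0$. If $x_0=0$ and $b(0)=0$, then $|b(X)|\le C\Sigma$, and Gronwall's inequality gives $X\equiv0$.

In all other cases of the theorem, Theorem \ref{thm:local} applies at every point that a solution can visit. Lemma \ref{lem:sep} gives pathwise uniqueness. Weak existence and pathwise uniqueness imply strong existence \citep{YW}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
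In cases (i) and (iii), Assumption \ref{ass:corner} holds everywhere. In case (ii) no index is ever singular, and in case (iv) none is singular at $z\ne0$.

In case (v), suppose that Assumption \ref{ass:corner} fails at some $z\ne0$. After a rotation of the indices, $z_1=z_2=b_1(z)=0<z_3$, so $\theta_1=q_{13}=0$. Moreover, $q_{12}=0$ or $b_2(z)=0$. In the first case $b_1=q_{11}x_1$, and in the second $b_1+b_2\le C(x_1+x_2)$. Either way, every solution from $z$ has $X^1\equiv0$.

Index $2$ is facial and index $3$ is repelled, and the proof of Proposition \ref{prop:S}(i) for them does not use Assumption \ref{ass:corner}. The proof of Theorem \ref{thm:local} therefore applies at $z$, because $N^1_\sigma=0$ when $\sigma<\tau$. We conclude as in Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other}]
By Lemma \ref{lem:sep}, it suffices to show that $\Pp(\zeta=0)=0$ for a synchronous pair started at any point $z$. Let $0<t\le1$ and let $\mathcal U$ be a small neighborhood of $z$. Let $\tau$ be the minimum of $t$, the exit times of $X,\wt X$ from $\mathcal U$, and the first time that $|X-\wt X|=\eps$. On $\{\zeta=0\}$ we have $|X_\tau-\wt X_\tau|=\eps$ for all small $\eps$. So it is enough to prove that $\eps^{-1}|X_\tau-\wt X_\tau|\to0$ in probability as $t\downarrow0$, uniformly in $\eps$.

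For (i), apply Lemma \ref{lem:phi} to each coordinate with $\vartheta=\eps\sqrt t$. This gives $\E|X_\tau-\wt X_\tau|\le C\eps\sqrt t$.

For (ii), only $|z|=1$ needs attention, as the coefficients are locally Lipschitz in the interior. The process $Y=1-|X|^2$ satisfies \eqref{eq:1d} with $a=-g(X)^\top X$ and with $m$ a Lipschitz function of $X$. Also $|a|\ge\delta>0$ on $\mathcal U$. By Lemma \ref{lem:facial}, $\mathcal N=\|\sqrt Y-\sqrt{\wt Y}\|_{L^2(0,\tau)}$ satisfies $\mathcal N/\eps\to0$ in probability, uniformly in $\eps$. Up to time $\tau$, the drift of $X-\wt X$ contributes at most $Ct\eps$, and its quadratic variation is at most $C(\mathcal N^2+t\eps^2)$. The claim follows.
\end{proof}

\appendix
\section{Failure of uniqueness at a singular point}\label{app}

\begin{proposition}
Let $K=3$, $1<p<2$, $\gamma_k\equiv1$, $b_2=b_3=0$ and $b_1(x)=\varphi(x_3)$, where $\varphi(y)=|y-1|^p/(1+y^2)$. Then Assumption \ref{ass:reg} holds, but uniqueness in law fails for \eqref{eq:main} from $x_0=(0,0,1)$.
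\end{proposition}

\begin{proof}
The constant path is a solution. To construct another, let $\dd\Xi=\sqrt\Xi\dd B$ with $\Xi_0=1$, and put
\[
G(s)=\Bigl(2\int_0^s\varphi(\Xi_r)\dd r\Bigr)^{1/2},\qquad T(s)=\int_0^s\frac{\dd r}{G(r)}.
\]
Until $\Xi$ leaves $(1/2,2)$, the process $2(\sqrt\Xi-1)$ is a Brownian motion with bounded drift, and $\varphi(\Xi)$ is comparable to $|\sqrt\Xi-1|^p$. For a Brownian motion, Jensen's inequality gives
\[
\E\Bigl(\int_0^s|B_r|^p\dd r\Bigr)^{-1/2}\le s^{-3/2}\int_0^s\E|B_r|^{-p/2}\dd r=Cs^{-1/2-p/4},
\]
which is integrable at $0$. By Girsanov's theorem, $T(s)<\infty$ almost surely. Also $T(\infty)=\infty$, since $\varphi$ is bounded.

Let $s(\cdot)$ be the inverse of $T$, and set $X_t=(G(s(t)),0,\Xi_{s(t)})$. Then $s'(t)=X^1_t$, so $\dd X^1=\varphi(X^3)\dd t$. The process $X^3$ is a continuous local martingale with $\dd\langle X^3\rangle=X^3X^1\dd t$. Hence, on an extension of the probability space, $X$ solves \eqref{eq:main}. It satisfies $X^1_t>0$ for all $t>0$.
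\end{proof}

\begin{thebibliography}{99}
\small

\bibitem[Athreya et~al.(2002)]{ABBP}
Athreya, S.~R., Barlow, M.~T., Bass, R.~F. and Perkins, E.~A. (2002). Degenerate stochastic differential equations and super-Markov chains. \emph{Probab. Theory Related Fields} 123, 484--520.

\bibitem[Bass and Perkins(2003)]{BP}
Bass, R.~F. and Perkins, E.~A. (2003). Degenerate stochastic differential equations with H\"older continuous coefficients and super-Markov chains. \emph{Trans. Amer. Math. Soc.} 355, 373--405.

\bibitem[Dawson et~al.(2005)]{DFX}
Dawson, D.~A., Fleischmann, K. and Xiong, J. (2005). Strong uniqueness for cyclically symbiotic branching diffusions. \emph{Statist. Probab. Lett.} 73, 251--257.

\bibitem[Dawson and Perkins(1998)]{DP98}
Dawson, D.~A. and Perkins, E.~A. (1998). Long-time behavior and coexistence in a mutually catalytic branching model. \emph{Ann. Probab.} 26, 1088--1138.

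\bibitem[Dawson and Perkins(2006)]{DP06}
Dawson, D.~A. and Perkins, E.~A. (2006). On the uniqueness problem for catalytic branching networks and other singular diffusions. \emph{Illinois J. Math.} 50, 323--383.

\bibitem[DeBlassie(2004)]{Deb}
DeBlassie, D. (2004). Uniqueness for diffusions degenerating at the boundary of a smooth bounded set. \emph{Ann. Probab.} 32, 3167--3190.

\bibitem[Fleischmann and Xiong(2001)]{FX}
Fleischmann, K. and Xiong, J. (2001). A cyclically catalytic super-Brownian motion. \emph{Ann. Probab.} 29, 820--861.

\bibitem[Fournier and Printems(2010)]{FP}
Fournier, N. and Printems, J. (2010). Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16, 343--360.

\bibitem[Glaeser(1963)]{Gl}
Glaeser, G. (1963). Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier} 13, 203--210.

\bibitem[He(2009)]{He}
He, H. (2009). Strong uniqueness for a class of singular SDEs for catalytic branching diffusions. \emph{Statist. Probab. Lett.} 79. arXiv:0809.1288.

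\bibitem[Kliem(2009)]{Kliem}
Kliem, S. (2009). Degenerate stochastic differential equations for catalytic branching networks. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45. arXiv:0802.0035.

\bibitem[Larsson and Pulido(2017)]{LP}
Larsson, M. and Pulido, S. (2017). Polynomial diffusions on compact quadric sets. \emph{Stochastic Process. Appl.} 127, 901--926.

\bibitem[Stroock and Varadhan(1979)]{SV}
Stroock, D.~W. and Varadhan, S.~R.~S. (1979). \emph{Multidimensional Diffusion Processes}. Springer, Berlin.

\bibitem[Swart(2002)]{Swart}
Swart, J.~M. (2002). Pathwise uniqueness for a SDE with non-Lipschitz coefficients. \emph{Stochastic Process. Appl.} 98, 131--149.

\bibitem[Xiong and Xu(2026a)]{XXa}
Xiong, J. and Xu, W. (2026a). Preprint on the two-type mutually catalytic system, cited here as described in the next two references.

\bibitem[Xiong and Xu(2026b)]{XXb}
Xiong, J. and Xu, W. (2026b). Pathwise uniqueness for cyclically catalytic branching diffusions. arXiv:2607.22220.

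\bibitem[Xiong and Xu(2026c)]{XXc}
Xiong, J. and Xu, W. (2026c). Strong well-posedness for cyclic catalytic reaction--diffusion SPDEs with mutation and immigration. arXiv:2610.41400.

\bibitem[Yamada and Watanabe(1971)]{YW}
Yamada, T. and Watanabe, S. (1971). On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11, 155--167.

\end{thebibliography}

\end{document}
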